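\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\sm}{\setminus}
\newcommand{\rdeg}{\overline{\deg}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\blue}{\operatorname{blue}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Degree sequence conditions for tight Hamilton cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
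Reiher, R\"odl, Ruci\'nski, Schacht and Szemer\'edi proved that minimum vertex degree
$(5/9+o(1))\binom n2$ forces a tight Hamilton cycle in a $3$-uniform hypergraph.
We strengthen this to a P\'osa-type theorem, in which a third of the vertices may fall
below the threshold. This answers a question of Sch\"ulke. For instance, it suffices that
the $i$-th smallest degree exceeds $\frac49\binom n2+\binom i2+\mu n^2$ for all $i\le n/3$,
where $\mu>0$ is fixed and $n$ is large. The proportion $1/3$ is best possible, and our
bound is optimal to second order at the point where it meets the threshold.

We also show that if only few vertices lie below the threshold, then their degrees may
drop to $(1/2-\sqrt{33}/18+o(1))\binom n2$, and no further. Both sufficient conditions
extend to $(k-2)$-degrees in $k$-uniform hypergraphs.
\end{abstract}

\maketitle

\section{Introduction}

Minimum degree conditions for spanning substructures are easy to check, but a single vertex
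of small degree renders them useless. It is therefore natural to ask how many vertices may
violate such a condition, and by how much. For Hamilton cycles in graphs, this was answered
by P\'osa~\cite{Pos62}. He extended Dirac's theorem~\cite{Dir52} by showing that a graph
with degrees $d_1\le\dots\le d_n$, where $n\ge3$, is Hamiltonian if $d_i>i$ for all $i<n/2$.
Chv\'atal~\cite{Chv72} later characterised the sequences that force Hamiltonicity.
This paper is concerned with the hypergraph counterpart of P\'osa's theorem.

We begin with some terminology. In a \emph{$k$-graph} $G$, each edge is a set of $k$
vertices. For a set $S$ of vertices, $\deg(S)$ counts the edges containing $S$. The
\emph{link} $L(S)$ has vertex set $V(G)\sm S$ and edges $e\sm S$, where $e$ ranges over the
edges containing $S$. A \emph{tight Hamilton cycle} is a cyclic ordering of $V(G)$ in which
any $k$ consecutive vertices form an edge. In a $3$-graph on $n$ vertices, the
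\emph{relative degree} of a vertex $v$ is $\rdeg(v)=2\deg(v)/n^2$. Given a non-decreasing
function $g$, we say that the $3$-graph \emph{dominates} $g$ if its vertices can be
listed as $v_1,\dots,v_n$ with
\[
  \rdeg(v_i)\ge g(i/n)\qquad\text{for all } 1\le i\le n .
\]

Degree conditions for tight Hamilton cycles go back to Katona and Kierstead~\cite{KK99}.
R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS08} showed that the asymptotic threshold for
the degrees of $(k-1)$-sets, or \emph{codegrees}, is $1/2$. For vertex degrees in
$3$-graphs, Reiher, R\"odl, Ruci\'nski, Schacht and Szemer\'edi~\cite{RRRSS19} proved that
the threshold is $5/9$. This was extended to $(k-2)$-sets in $k$-graphs by Polcyn, Reiher,
R\"odl and Sch\"ulke~\cite{PRRS21} and by Lang and Sanhueza-Matamala~\cite{LS22}.
Thresholds for smaller sets were found by Lang, Schacht and Volec~\cite{LSV24} and by Lin,
Wang, Zhang and Zhou~\cite{LWZZ26}.

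Much less is known about degree sequences. Sch\"ulke~\cite{Sch23} obtained a P\'osa-type
codegree condition for $3$-graphs, and L.-M.~Zhang~\cite{Zha26} recently proved a
Chv\'atal-type codegree condition in every uniformity. Sch\"ulke also raised the question
of whether the vertex degree theorem of~\cite{RRRSS19} has a degree sequence
strengthening. The closest result in this direction is due to Bowtell and
Hyde~\cite{BH22} and concerns perfect matchings. There the threshold is $5/9$ as well, and
they showed that a third of the vertices may have relative degree about $4/9$.

Here we answer Sch\"ulke's question. Let
\[
 f(y)=\begin{cases}
   \frac{11}{27}+2y^2 & \text{if } 0\le y\le \frac19,\\[2pt]
   \frac7{18}+\frac y3+\frac{y^2}2 & \text{if } \frac19\le y\le\frac13,\\[2pt]
   \frac59 & \text{if } y\ge\frac13 .
 \end{cases}
\]
This function is continuous and non-decreasing, with slope at most $2/3$.

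\begin{theorem}\label{thm:posa}
For every $\mu>0$, every sufficiently large $3$-graph that dominates $f+\mu$ has a tight
Hamilton cycle.
\end{theorem}

Since $f(y)\le 4/9+y^2$ for $y\le1/3$, this gives the condition stated in the abstract.
The point $(1/3,5/9)$ cannot be improved, as the following well-known example
shows (see~\cite{HZ16}). Fix a set $X$ of $\lfloor n/3\rfloor+1$ vertices, and take all
triples except those with exactly two vertices in $X$. A tight cycle that is not contained
in $X$ has at most a third of its vertices in $X$, so there is no tight Hamilton cycle. Yet
the relative degrees are about $5/9$ in $X$ and about $8/9$ elsewhere.

In contrast to perfect matchings, the condition cannot jump at this point. In fact, $f$
cannot be lowered at $1/3-u$ by more than $O(u^3)$.

\begin{proposition}\label{prop:sharp}
Let $0<u\le1/100$ and let $n$ be sufficiently large. There is a $3$-graph on vertices
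$v_1,\dots,v_n$ without a tight Hamilton cycle such that
\[
 \rdeg(v_i)\ge\begin{cases}
  f(1/3-u)-15u^3 & \text{if } i\le(1/3-u)n,\\
  f(i/n)+u^2/5 & \text{otherwise.}
 \end{cases}
\]
\end{proposition}

We do not claim that $f$ is optimal far from $1/3$, and we do not characterise all
sequences that force Hamiltonicity. We can, however, solve the problem at the opposite
extreme, where few vertices are deficient. Let
\[
 \alpha=\frac12-\frac{\sqrt{33}}{18}\approx0.181
\]
be the smaller root of $1-3x+3x^2=5/9$. Define $g_\eta(y)=\alpha$ for $y\le\eta$ and
$g_\eta(y)=5/9$ for $y>\eta$.

\begin{theorem}\label{thm:few}
For every $\mu>0$ there is $\eta>0$ such that every sufficiently large $3$-graph that
dominates $g_\eta+\mu$ has a tight Hamilton cycle. The constant $\alpha$ cannot be
decreased, even if only one vertex has relative degree below $5/9+\mu$.
\end{theorem}

Both sufficient conditions are the case $k=3$ of the next result, which also strengthens
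the $(k-2)$-degree theorem of~\cite{LS22,PRRS21}. Note that the order of the vertices may
vary from link to link.

\begin{theorem}\label{thm:general}
Let $k\ge3$, $\mu>0$ and $g\in\{f,g_{\mu/400}\}$. Let $G$ be a sufficiently large $k$-graph
in which the link of every $(k-3)$-set dominates $g+\mu$. Then $G$ has a tight Hamilton
cycle.
\end{theorem}

The proof has three steps. A known embedding theorem reduces the problem to finding a
Hamilton framework. We then build such a framework from one distinguished component in each
$3$-uniform link. Lastly, we show that our degree conditions force this component to have a
perfect fractional matching. Most of the new ideas lie in the last step.

\subsection{Hamilton frameworks}

Two edges of a $k$-graph are \emph{adjacent} if they share $k-1$ vertices. A set of edges
is \emph{tightly connected} if it is connected under this relation, and a \emph{tight
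component} is a maximal such set. A \emph{perfect fractional matching} assigns non-negative
weights to the edges so that each vertex receives total weight one. A \emph{closed walk} is
a cyclic sequence of vertices, with repetitions allowed, in which any $k$ consecutive terms
form an edge. Its \emph{order} is the number of terms. The following definition and theorem
are due to Lang and Sanhueza-Matamala~\cite[Definition~3.1 and Theorem~3.5]{LS24}.

\begin{definition}[Hamilton framework]
A family $\cP$ of $s$-vertex $k$-graphs \emph{admits a Hamilton framework} if each
$G\in\cP$ has an $s$-vertex subgraph $F(G)$ such that
\begin{enumerate}[(F1)]
 \item $F(G)$ is a tight component, \hfill(connectivity)
 \item $F(G)$ has a perfect fractional matching, \hfill(space)
 \item $F(G)$ has a closed walk of order $1\bmod k$, and \hfill(aperiodicity)
 \item $F(G)\cup F(G')$ is tightly connected whenever $G,G'\in\cP$ arise from the same
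 $(s+1)$-vertex $k$-graph by deleting distinct vertices. \hfill(consistency)
\end{enumerate}
\end{definition}

\begin{theorem}[\cite{LS24}]\label{thm:embedding}
Let $k\ge2$ and $s>2k$, and let $\cP$ be a family of $s$-vertex $k$-graphs that admits a
Hamilton framework. Let $G$ be a $k$-graph on $n$ vertices, where $n$ is sufficiently
large. Suppose that every set of $2k$ vertices lies in at least
$(1-s^{-2})\binom{n-2k}{s-2k}$ sets $U$ of size $s$ with $G[U]\in\cP$. Then $G$ has a tight
Hamilton cycle.
\end{theorem}

\subsection{Principal components}

Call a vertex $v$ of a $3$-graph $G$ \emph{heavy} if $\rdeg(v)>5/9$, and write $C_v$ for
the largest component of the graph $L(v)$. As observed by Cooley and Mycroft~\cite{CM17},
any two of these components share an edge (see Proposition~\ref{prop:dense}). Hence the
edges $\{v\}\cup e$ with $v$ heavy and $e\in E(C_v)$ all lie in one tight component. We
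call it the \emph{principal component} of $G$.

\begin{definition}[Sound]
For $\mu>0$, a $3$-graph $G$ on $n$ vertices is \emph{$\mu$-sound} if
\begin{enumerate}[(S1)]
 \item at least $2n/3$ vertices have relative degree at least $5/9+\mu$, and
 \item the principal component contains a perfect fractional matching of $G$.
\end{enumerate}
\end{definition}

These two properties are all that a framework requires of the links.

\begin{theorem}[Link Theorem]\label{thm:link}
Let $k\ge3$ and $\mu>0$, and let $s$ be sufficiently large. The family of $s$-vertex
$k$-graphs in which the link of every $(k-3)$-set is $\mu$-sound admits a Hamilton
framework.
\end{theorem}

It remains to verify soundness. The obstacle is that a vertex which is not heavy may spend
most of its degree outside the principal component. The next two lemmas overcome this.

\begin{lemma}\label{lem:posa}
Let $\mu>0$ and let $n$ be divisible by $3$. Every $3$-graph on $n$ vertices that
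dominates $f+\mu$ is $\mu$-sound.
\end{lemma}

\begin{lemma}\label{lem:few}
Let $0<\mu\le1/2$ and $0<\eta\le\mu/100$, and let $n$ be sufficiently large and divisible
by $3$. Every $3$-graph on $n$ vertices that dominates $g_\eta+\mu$ is $\mu$-sound.
\end{lemma}

\subsection{Organisation of the paper}

Section~\ref{sec:links} contains the proof of the Link Theorem, and
Section~\ref{sec:matchings} those of Lemmas~\ref{lem:posa} and~\ref{lem:few}. In
Section~\ref{sec:proof}, we combine these results to obtain Theorem~\ref{thm:general}. The
constructions are given in Section~\ref{sec:constructions}, and
Section~\ref{sec:conclusion} lists some open problems.

\section{From links to frameworks}\label{sec:links}

In this section we prove Theorem~\ref{thm:link}. We use the vicinity method of Lang and
Sanhueza-Matamala~\cite{LS22}, which selects a large component in each $2$-uniform link and
derives the framework properties from the way these components overlap. In our setting only
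some of the links are dense, and the selection has to be confined to those.

Throughout, we use linear programming duality in the following form. A \emph{fractional
cover} of a $k$-graph is a non-negative weighting $c$ of its vertices such that
$c(e)=\sum_{v\in e}c(v)\ge1$ for every edge $e$. A $k$-graph on $n$ vertices has a perfect
fractional matching if and only if every fractional cover has total weight at least $n/k$.

\subsection{Dense graphs}

The \emph{density} of a graph $L$ on $n$ vertices is $2e(L)/n^2$. When $v$ is a vertex of a
$3$-graph, we add $v$ to $L(v)$ as an isolated vertex, so that $L(v)$ has density
$\rdeg(v)$. The following facts are essentially from~\cite{CM17}.

\begin{proposition}\label{prop:dense}
Let $L$ and $L'$ be graphs of density greater than $5/9$ on the same $n$ vertices, with
largest components $C$ and $C'$. Then
\begin{enumerate}[\upshape(i)]
 \item $C$ has more than $2n/3$ vertices,
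 \item $C$ contains a triangle, and
 \item $C$ and $C'$ share an edge.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $C$ and $C'$ have $(1-a)n$ and $(1-b)n$ vertices. The density of $L$ is at most $1-a$,
so $a<4/9$. It is also at most $(1-a)^2+a^2$, which then gives $a<1/3$. This proves (i),
and likewise $b<1/3$.

The edges of $C$ contribute more than $5/9-a^2\ge(1-a)^2/2$ to the density of $L$. So (ii)
follows from Mantel's theorem. If (iii) fails, then counting the ordered pairs that lie in
$V(C)$ or in $V(C')$ gives
\[
 \tfrac{10}9-a^2-b^2<(1-a)^2+(1-b)^2-(1-a-b)^2=1-2ab .
\]
Thus $|a-b|>1/3$, a contradiction.
\end{proof}

For the rest of the section, let $\cP$ be the family in Theorem~\ref{thm:link}, let
$G\in\cP$ and put $m=s-k+3$. We call a $(k-2)$-set $S$ \emph{dense} if
$\deg(S)\ge(5/9+\mu)m^2/2$, and we write $C_S$ for the largest component of $L(S)$. As $s$
is large, $L(S)$ has density greater than $5/9$ on any vertex set of size at most $s+1$
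that contains its edges. By (S1), every $(k-3)$-set $T$ has at least $2m/3>(s+1)/2$ vertices
$x$ for which $T\cup\{x\}$ is dense.

\subsection{Connectivity and consistency}

Let $S$ be dense. The edges $S\cup e$ with $e\in E(C_S)$ are tightly connected, so they lie
in one tight component $K_S$ of $G$. If $S$ and $S'$ are dense and differ in one vertex,
then $C_S$ and $C_{S'}$ share an edge $e$ by Proposition~\ref{prop:dense}. Since $S\cup e$
and $S'\cup e$ are adjacent, we have $K_S=K_{S'}$.

In particular, all dense sets containing a given $(k-3)$-set $T$ yield the same component.
If $T$ and $T'$ differ in one vertex, then there is a vertex $x$ for which both
$T\cup\{x\}$ and $T'\cup\{x\}$ are dense. So $T$ and $T'$ yield the same component.
Changing one vertex at a time, we see that $K_S$ does not depend on $S$. We let $F(G)$ be
this component. It satisfies (F1), and we will see below that it contains all $s$ vertices.

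For (F4), suppose that $G=H-x$ and $G'=H-x'$ belong to $\cP$. Take a $(k-3)$-set $T$
avoiding $x$ and $x'$. There is a vertex $z$ such that $S=T\cup\{z\}$ is dense in both $G$
and $G'$. We apply Proposition~\ref{prop:dense} to the two links of $S$, viewed as graphs on
$V(H)$. It follows that $F(G)$ and $F(G')$ share an edge, which gives (F4).

\subsection{Space}

We lift a matching from a link by duality, following Alon, Frankl, Huang, R\"odl,
Ruci\'nski and Sudakov~\cite{AFH12}. Regard $F(G)$ as a $k$-graph on $V(G)$, and let $c$ be
a fractional cover of it with average value $\bar c$. Let $T$ consist of $k-3$ vertices of
smallest weight, so that $c(T)\le(k-3)\bar c$.

If $e$ lies in the principal component of $L(T)$, then $T\cup e$ lies in $F(G)$, and hence
$c(T)+c(e)\ge1$. We sum these inequalities, weighted by the perfect fractional matching
from (S2). This gives
\[
 \frac m3\le\frac m3c(T)+\bigl(s\bar c-c(T)\bigr)
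 \le\Bigl(\bigl(\tfrac m3-1\bigr)(k-3)+s\Bigr)\bar c=\frac{km}3\bar c .
\]
So $\bar c\ge1/k$, which proves (F2). In particular, $F(G)$ has no isolated vertices.

\subsection{Aperiodicity}

The triangles and edges used here play the roles of the switchers and arcs of~\cite{LS22}.
A similar argument with transpositions appears in~\cite{Zha26}.

Two ordered edges of $F(G)$ are \emph{equivalent} if one can be turned into the other by
changing one entry at a time, passing only through ordered edges. This relation is
preserved when the same permutation of positions is applied to both. Hence the permutations
that map an ordered edge to an equivalent one form a group, which depends only on its
equivalence class.

Suppose that a dense set $S$ occupies all positions except $p$ and $q$. We claim that all
ways of filling $p$ and $q$ with an ordered edge of $C_S$ are equivalent. Indeed, let $xyz$
be a triangle in $C_S$. As $C_S$ is connected, every filling is equivalent to $(x,y)$ or to
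$(y,x)$. These two are equivalent through the sequence $(x,y),(x,z),(y,z),(y,x)$. In
particular, the group of this class contains the transposition $(p\;q)$.

Now fix a dense set $S=\{a_1,\dots,a_{k-2}\}$. Let $\Gamma$ be the group of the class
containing the ordered edges $(a_1,\dots,a_{k-2},b,b')$ with $bb'\in E(C_S)$. It contains
$(k-1\;k)$. Let $1\le i\le k-2$ and $T=S\sm\{a_i\}$. There is a vertex $b$ such that
$S'=T\cup\{b\}$ is dense and $b$ has more than $m/3$ neighbours in $L(S)$. Otherwise (S1)
would give
\[
 2\deg(S)\le\frac{2m}3\cdot\frac m3+\frac m3\cdot m=\frac59m^2 .
\]
Both $C_S$ and $C_{S'}$ contain more than $2m/3$ of the $m$ vertices outside $T$. So $b$
lies in $C_S$, and it has a neighbour $b'$ in $C_S$ that lies in $C_{S'}$. Then $a_ib'$ is
an edge of $C_{S'}$. Applying the claim to $S'$ and the ordered edge
$(a_1,\dots,a_{k-2},b,b')$, we obtain $(i\;k)\in\Gamma$. Thus $\Gamma$ is the symmetric
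group.

It follows that some ordered edge $(v_1,\dots,v_k)$ is equivalent to
$(v_k,v_1,\dots,v_{k-1})$. We concatenate the ordered edges that witness this and append
$v_k$. Consecutive ordered edges differ in one position, so the result is a closed walk in
$F(G)$. Its order is $1\bmod k$. This proves (F3) and completes the proof of
Theorem~\ref{thm:link}.\qed

\section{How to obtain perfect fractional matchings}\label{sec:matchings}

This section is devoted to Lemmas~\ref{lem:posa} and~\ref{lem:few}. Property (S1) is
immediate in both cases, so our task is to verify (S2).

Let $G$ be a $3$-graph on $n=3N$ vertices with principal component $K$. A pair of vertices
is \emph{red} if it lies in an edge of $K$, and \emph{blue} otherwise. Let $W(v)$ consist of
$v$ and its blue neighbours. For a set $W$ of vertices, we put
\[
 \blue(W)=\frac1{n^2}\sum_{x\in W}|W(x)\cap W| .
\]
Let $L_K(v)$ be the link of $v$ in $K$, and let $\rho(v)$ be its density. The edges of
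$L_K(v)$ avoid $W(v)$. An edge of $G$ that contains a red pair belongs to $K$, so all three
pairs of any other edge are blue. Therefore
\begin{equation}\label{eq:split}
 \rdeg(v)\le\rho(v)+\blue(W(v)).
\end{equation}
If $v$ is heavy, then every vertex of $C_v$ is a red neighbour of $v$, and so
\begin{equation}\label{eq:heavy}
 |W(v)|<N .
\end{equation}

We also record three properties of $f$, which follow by expanding. For $0\le y\le1/3$ and
$u=1/3-y$, we have
\begin{align}
 f(y)&\ge\tfrac13+\tfrac23y+\tfrac12u^2,\label{eq:f1}\\
 f(y)&=\tfrac13+2y^2+\max_{0\le a\le u}\bigl(\tfrac23a-\tfrac32a^2\bigr),\label{eq:f2}\\
 f(y)&\ge\tfrac29+\tfrac23y+y^2.\label{eq:f3}
\end{align}
Indeed, \eqref{eq:f1} is an equality for $y\ge1/9$, and its two sides differ by
$\frac32(\frac19-y)^2$ for $y\le1/9$. The maximum in~\eqref{eq:f2} is attained at
$a=\min\{u,2/9\}$. Lastly, the right side of~\eqref{eq:f1} exceeds that of~\eqref{eq:f3} by
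$u(1+y)/2$.

\subsection{Blue neighbourhoods}

Our first step is to propagate the bound~\eqref{eq:heavy} down the degree sequence.

\begin{proposition}\label{prop:blue}
Suppose that $V(G)=\{v_1,\dots,v_n\}$ and $\rdeg(v_i)>f(i/n)$ for all $i$. Then
\begin{enumerate}[\upshape(i)]
 \item $|W(v_i)|<2N-\min\{i,N\}$ for all $i$, and
 \item $\blue(W)\le(1/3+a)^2-\frac32a^2$ for every set $W$ of size $(1/3+a)n$ with
 $0\le a\le1/3$.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (i) by downward induction on $i$. For $i\ge N$ it follows from~\eqref{eq:heavy}.
Let $i<N$, and put $y=i/n$, $u=1/3-y$, $W=W(v_i)$ and $w=|W|/n$. Suppose for a
contradiction that $w\ge2/3-y$.

We bound $|W(v_j)\cap W|$ by $|W|$ for $j\le i$, and by $2N-\min\{j,N\}$ for $j>i$. These
bounds are non-increasing in $j$. So their sum over $W$ is at most their sum over the first
$|W|$ indices, and we get
\[
 n^2\blue(W)\le i|W|+(|W|-i)N+\sum_{j=i+1}^N(N-j)
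 \le\Bigl(yw+\frac{w-y}3+\frac{u^2}2\Bigr)n^2 .
\]
Since $\rho(v_i)\le(1-w)^2$, inequality~\eqref{eq:split} gives
\[
 \rdeg(v_i)\le(1-w)^2+yw+\frac{w-y}3+\frac{u^2}2
 =\frac13+\frac23y+\frac{u^2}2-(1-w)\Bigl(w-\frac23+y\Bigr).
\]
By~\eqref{eq:f1}, this is at most $f(y)$, a contradiction.

For (ii), let $A=an$. By (i) and the same monotonicity argument,
\[
 n^2\blue(W)\le\sum_{j=1}^{N+A}\min\bigl\{N+A,\;2N-\min\{j,N\}\bigr\}
 =(N+A)^2-\frac{A(A+1)}2-A^2 . \qedhere
\]
\end{proof}

\subsection{Edges across an ordering}

Consider a graph $L$ whose vertices are listed as $x_1,\dots,x_{3N}$. For $1\le j\le N$, we
say that $L$ \emph{reaches} $j$ if it has an edge $x_px_q$ with $p\ge j$ and $q\ge2N+1-j$.
The pairs $\{j,2N+1-j\}$ are familiar from shifting proofs of the Erd\H{o}s--Gallai theorem
on matchings, where one needs all of them. Here we need to know how many are reached.

\begin{proposition}\label{prop:reach}
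Let $n=3N$, $1\le i\le N$, $y=i/n$ and $-1/3\le a\le1/3$. Let $L$ be a graph on
$x_1,\dots,x_n$ whose edges lie within a set of $(2/3-a)n$ vertices. If $L$ reaches fewer
than $i$ indices, then its density is at most
\[
 \begin{cases}
  \frac29-a^2+2y^2 & \text{if } a\ge0,\\[2pt]
  \frac29+\max\{2y^2,\,y^2-2ay\} & \text{if } a\le0 .
 \end{cases}
\]
\end{proposition}

\begin{proof}
Put $M=(2/3-a)n$ and $B=\max\{M-2N,0\}$. Label the $M$ given vertices by $1,\dots,M$ in
their order of appearance. The label of a vertex is at most its index.

The number of ordered pairs of labels $(p,q)$ with $p+q\le2N$ is at most the area of the
corresponding part of the square $[0,M]^2$. This area is $(2/9-a^2)n^2$ if $a\ge0$, and
$2n^2/9$ if $a\le0$.

Now consider an edge with labels $p<q$ and $p+q>2N$, and put $\sigma=2N+1-q$. Then
$\sigma\le p$ and $\sigma\le N$. So the interval from $\max\{\sigma,1\}$ to $\min\{p,N\}$ is
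non-empty, and $L$ reaches each of its elements. It therefore lies in a maximal interval
$Q$ of reached indices. We count the edges that belong to a given $Q$ of size $r<i$.

If $N\in Q$, then $1\notin Q$ because $r<N$. Hence $\sigma\in Q$ and
$\sigma\le p\le2N-\sigma$, which leaves at most $1+3+\dots+(2r-1)=r^2$ edges. If
$N\notin Q$, then $p\in Q$. Moreover, $\sigma$ is either an element of $Q$ not exceeding
$p$, or one of the $B$ possible non-positive values. This leaves at most $r(r+1)/2+rB$
edges. In both cases, there are at most $r\max\{i,i/2+B\}$ edges.

The sizes of the intervals $Q$ sum to less than $i$. So at most $\max\{i^2,i^2/2+iB\}$
edges satisfy $p+q>2N$, and the proposition follows.
\end{proof}

The second of these bounds will be used together with the inequality
\begin{equation}\label{eq:negative}
 \tfrac29+\max\{2y^2,\,y^2-2ay\}+\bigl(\tfrac13+a\bigr)^2\le f(y)
 \qquad\text{for } -\tfrac13\le a\le0\le y\le\tfrac13 .
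\end{equation}
To see this, note that the left side is convex in $a$. The case $a=0$ follows
from~\eqref{eq:f2}, and the case $a=-1/3$ is~\eqref{eq:f3}.

\subsection{A third of the vertices below the threshold}

\begin{proof}[Proof of Lemma~\ref{lem:posa}]
List the vertices as $v_1,\dots,v_n$ with $\rdeg(v_i)>f(i/n)$. Let $c$ be a fractional cover
of $K$, regarded as a $3$-graph on $V(G)$. We have to show that $c$ has total weight at
least $N$. List the vertices a second time, as $x_1,\dots,x_n$ with
$c(x_1)\ge\dots\ge c(x_n)$, and put
\[
 h_j=c(x_j)+c(x_{2N+1-j})\qquad\text{for }1\le j\le N .
\]

Fix $1\le i\le N$ and let $y=i/n$. Among the $i$ vertices $x_{n-i+1},\dots,x_n$, there is
one of the form $v=v_{i'}$ with $i'\ge i$. So $\rdeg(v)>f(y)$. Write $|W(v)|=(1/3+a)n$, and
note that $a<1/3-y$ by Proposition~\ref{prop:blue}(i).

We claim that $L_K(v)$ reaches at least $i$ indices. Suppose not. The edges of $L_K(v)$ lie
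within a set of $(2/3-a)n$ vertices, so Proposition~\ref{prop:reach} bounds $\rho(v)$. If
$a\le0$, then $\blue(W(v))\le(1/3+a)^2$, and \eqref{eq:split} and~\eqref{eq:negative} give
$\rdeg(v)\le f(y)$. If $a>0$, then \eqref{eq:split}, Proposition~\ref{prop:blue}(ii)
and~\eqref{eq:f2} give
\[
 \rdeg(v)\le\Bigl(\frac29-a^2+2y^2\Bigr)+\Bigl(\frac13+a\Bigr)^2-\frac32a^2
 =\frac13+2y^2+\frac23a-\frac32a^2\le f(y).
\]
Either way we have a contradiction, which proves the claim.

If $L_K(v)$ reaches $j$, then $K$ has an edge of weight at most $c(v)+h_j$. Hence
$h_j\ge1-c(v)\ge1-c(x_{n-i+1})$. By the claim, the $i$-th largest of $h_1,\dots,h_N$ is
therefore at least $1-c(x_{n-i+1})$. Summing over $i$, we obtain
\[
 \sum_{j=1}^nc(x_j)=\sum_{j=1}^Nh_j+\sum_{i=1}^Nc(x_{n-i+1})\ge N . \qedhere
\]
\end{proof}

\subsection{Few vertices below the threshold}

When almost all vertices are heavy, the number of blue pairs can be bounded optimally. We
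use a local form of Goodman's triangle count~\cite{Goo59}. The constant $1-\alpha$ also
appears in work of F\"uredi and Zhao~\cite{FZ22}, as the least possible density of the
shadow of a $3$-graph with minimum relative degree $5/9$. In our situation, blue pairs may
lie in edges as well.

\begin{proposition}\label{prop:goodman}
Let $0<\eta<1$. If all but at most $\eta n$ vertices of $G$ are heavy, then
$\blue(V(G))\le\alpha+2\eta$.
\end{proposition}

\begin{proof}
Put $\beta=\blue(V(G))$. Choose a heavy vertex $v$ for which $W=W(v)$ is largest, and let
$w=|W|/n$. Then $w<1/3$ and $\beta\le w+\eta$. So we may assume that $w>\alpha$.

The edges of $L_K(v)$ are red pairs outside $W$, so
$\rho(v)\le(1-w)^2-\blue(V(G)\sm W)$. Moreover,
\[
 \blue(V(G)\sm W)=\beta-\frac2{n^2}\sum_{x\in W}|W(x)|+\blue(W)
 \ge\beta-2(w^2+\eta)+\blue(W).
\]
Together with~\eqref{eq:split}, this gives $5/9<(1-w)^2-\beta+2w^2+2\eta$. In other words,
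$\beta<4/9-2w+3w^2+2\eta$. The function $4/9-2x+3x^2$ is decreasing on $[0,1/3]$ and takes
the value $\alpha$ at $x=\alpha$. Hence $\beta\le\alpha+2\eta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:few}]
As before, let $c$ be a fractional cover of $K$, and let $c(x_1)\ge\dots\ge c(x_n)$. Choose
an integer $E$ divisible by $3$ with $\eta n\le E\le2\eta n$, and put
$V'=\{x_{2E+1},\dots,x_n\}$. Then $|V'|=3N'$ with $N'=N-2E/3$. At most $8\eta n^2$ ordered
pairs are not contained in $V'$.

By~\eqref{eq:split} and Proposition~\ref{prop:goodman}, we have
$\rho(x_n)\ge\mu-2\eta>8\eta$. So $L_K(x_n)$ has an edge within $V'$, and hence
$c(x_n)+2c(x_{2E+1})\ge1$. It follows that
\begin{equation}\label{eq:outer}
 \sum_{j\le2E}c(x_j)+\sum_{j>n-E}c(x_j)\ge E .
\end{equation}

Next, one of $x_{n-E},\dots,x_n$ has relative degree at least $5/9+\mu$. Call it $v$. The
graph $L'=L(v)[V']$ has density greater than $5/9$ on $V'$. Its largest component $C'$ has
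more than $2N'\ge N$ vertices, so it is contained in $C_v$ and thus in $L_K(v)$. Write
$|V(C')|=(2/3-a)|V'|$, where $a<0$. The edges outside $C'$ contribute at most $(1/3+a)^2$ to
the density of $L'$. By Proposition~\ref{prop:reach} and~\eqref{eq:negative}, applied on
$V'$ with $y=1/3$, the graph $C'$ reaches all $N'$ indices.

Consequently, the first $2N'$ vertices of $V'$ have average weight at least $(1-c(v))/2$. As
$N-E\le N'$, the same holds for the first $2(N-E)$ vertices of $V'$, which are
$x_{2E+1},\dots,x_{2N}$. Each of the $N-E$ vertices $x_{2N+1},\dots,x_{n-E}$ has weight at
least $c(v)$. So
\[
 \sum_{2E<j\le n-E}c(x_j)\ge N-E .
\]
Adding~\eqref{eq:outer} shows that $c$ has total weight at least $N$.
\end{proof}

\section{From frameworks to Hamilton cycles}\label{sec:proof}

To apply Theorem~\ref{thm:embedding}, we need our degree conditions to pass to typical
induced subgraphs of constant order. This is a routine application of McDiarmid's
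inequality~\cite{McD89}. It states that if $Z$ is a function of at most $s$ independent
variables, each of which can change $Z$ by at most $b$, then each of the events
$Z\ge\mathbf EZ+t$ and $Z\le\mathbf EZ-t$ has probability at most $\exp(-2t^2/(sb^2))$.
We extend our functions to negative arguments by setting $g(y)=g(0)$.

\begin{lemma}[Inheritance]\label{lem:inherit}
Let $k\ge3$ and $\xi>0$. Let $s$ be large in terms of $k$ and $\xi$, and let $n$ be large in
terms of $s$. Let $g$ be non-decreasing, and let $G$ be a $k$-graph on $n$ vertices in which
the link of every $(k-3)$-set dominates $g$. Fix a set $D$ of $2k$ vertices, and let $U$ be
a uniformly random $s$-set containing $D$. With probability at least $1-s^{-2}$, the link of
every $(k-3)$-set in $G[U]$ dominates $y\mapsto g(y-\xi)-\xi$.
\end{lemma}

\begin{proof}
Put $m=s-k+3$. Let $u_1,\dots,u_{2k}$ be the vertices of $D$, and choose
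$u_{2k+1},\dots,u_s$ independently and uniformly from $V(G)$. With probability at least
$1/2$ all $u_i$ are distinct, and conditioned on this they form a set with the distribution
of $U$.

First, fix $k-2$ positions and condition on their vertices, which we assume to form a
$(k-2)$-set $S$. Let $Z$ count the pairs of other positions beyond $2k$ whose vertices form
an edge with $S$. Then $\mathbf EZ\ge\binom{s-3k}2\cdot2\deg(S)/n^2$, and each variable
changes $Z$ by at most $s$. So $Z\ge\mathbf EZ-\xi s^2/4$, except with probability
$e^{-\xi^2s/8}$. If this holds for all choices of positions, then passing to $U$ decreases
the relative degrees in the links of $(k-3)$-sets by at most $\xi$.

Secondly, fix $1\le j\le m$ and $k-3$ positions, and condition on their vertices, which we
assume to form a $(k-3)$-set $T$. Let $X$ be the set of vertices whose relative degree in
$L(T)$ is less than $g(j/m-\xi)$. Either $X$ is empty or $|X|\le(j/m-\xi)n$. In the second
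case, the expected number of other positions beyond $2k$ that land in $X$ is at most
$j+k-\xi s$. Except with probability $e^{-\xi^2s/8}$, this number is less than $j-2k$. So in
either case fewer than $j$ of the $u_i$ lie in $X$.

If none of these at most $2s^{k-2}$ bad events occurs, then the $j$-th smallest relative
degree in each link of $G[U]$ is at least $g(j/m-\xi)-\xi$. The conditional probability of
failure is at most $4s^{k-2}e^{-\xi^2s/8}\le s^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $\mu\le1/2$, since no relative degree exceeds one. Let $\xi=\mu/400$, and
choose $s$ large with $s-k+3$ divisible by $3$. Let $\cP$ be the family of $s$-vertex
$k$-graphs in which the link of every $(k-3)$-set is $(\mu/2)$-sound. By
Theorem~\ref{thm:link}, it admits a Hamilton framework.

We apply Lemma~\ref{lem:inherit} to the function $g+\mu$. If $g=f$, then the links in $G[U]$
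dominate $f+\mu/2$, because $f$ has slope at most $2/3$. If $g=g_{\mu/400}$, then they
dominate $g_{\mu/200}+\mu/2$. By Lemmas~\ref{lem:posa} and~\ref{lem:few}, we have
$G[U]\in\cP$ with probability at least $1-s^{-2}$, for every choice of $D$. So
Theorem~\ref{thm:embedding} provides a tight Hamilton cycle.
\end{proof}

Taking $k=3$ proves Theorem~\ref{thm:posa} and the first part of Theorem~\ref{thm:few}.

\section{Constructions}\label{sec:constructions}

We now turn to the lower bounds. The example for Proposition~\ref{prop:sharp} combines a
connectivity barrier with a space barrier.

\begin{construction}\label{con:sharp}
Let $0<u\le1/100$ and $h=\lceil un\rceil+1$. Partition $n$ vertices into sets $Y$, $I_1$,
$I_2=\{z_1,\dots,z_h\}$ and $X$, where $|Y|=\lfloor(1/3-u)n\rfloor$ and $|I_1|=h$. Put
$I=I_1\cup I_2$. Colour all pairs that meet $X$ red. Colour the pairs within $I$ red
independently at random, with probability
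\begin{itemize}
 \item $1/2+7u$ for pairs within $I_1$,
 \item $7u$ for pairs within $I_2$, and
 \item $j/h$ for pairs joining $z_j$ to $I_1$.
\end{itemize}
Colour all other pairs blue. The edges of $G$ are the blue triangles and those red
triangles that meet $X$.
\end{construction}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $G$ be as in Construction~\ref{con:sharp}. Consecutive edges of a tight cycle share a
pair, so all its edges have the same colour. A tight Hamilton cycle meets $X$, and must
therefore be red. Every red edge has either at least two vertices in $X$, or one vertex in
$X$ and two in $I$. Give weight $2$ to the vertices of $X$, weight $-1$ to those of $I$ and
weight $-4$ to those of $Y$. Then every red edge has non-negative weight, whereas the total
weight is $2n-6(|Y|+h)<0$. Each vertex lies in exactly three edges of a tight Hamilton
cycle, so $G$ has no such cycle.

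We compute the degrees up to terms that tend to zero with $n$. By Chernoff's bound, we can
fix the colouring so that each vertex of $I$ has $(t+7u^2)n$ red neighbours in $I$, where
$t=j/n$ for $z_j$ and $t=u$ for the vertices of $I_1$. The red pairs within $I$ then have
density $\lambda=\frac32u^2+14u^3$. Let $x=2/3-u$ and $w=1/3+u$ be the relative sizes of $X$
and $Y\cup I$. The vertices of $Y$ have relative degree
\[
 x^2+w^2-\lambda=\tfrac59-\tfrac23u+\tfrac12u^2-14u^3=f(1/3-u)-14u^3 .
\]
A vertex of $I$ with $r=t+7u^2$, where $0\le t\le u$, has relative degree at least
\begin{align*}
 x^2+2xr+(w-r)^2-\lambda
 &\ge f(1/3-u)-14u^3+2r\bigl(\tfrac13-2u\bigr)\\
 &\ge f(1/3-u)+\tfrac23t+\tfrac23u^2-42u^3\\
 &\ge f(1/3-u+t)+0.24u^2 .
\end{align*}
Here we used that $f$ has slope at most $2/3$ and that $u\le1/100$. Lastly, the vertices of
$X$ have relative degree at least $1-w^2>4/5$. Listing the vertices in the order
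$Y,z_1,\dots,z_h,I_1,X$ gives the proposition.
\end{proof}

It remains to show that the constant in Theorem~\ref{thm:few} is optimal. Let
$0<\beta<\alpha$ and let $n$ be large and odd. Take a $\lfloor\beta n\rfloor$-regular
bipartite graph $B$ on $n-1$ vertices and one further vertex $z$. Let $G$ consist of the
triples of $V(B)$ that contain no edge of $B$, together with the triples $\{z\}\cup e$ for
$e\in E(B)$. No edge containing $z$ is adjacent to an edge avoiding $z$, so $G$ has no tight
Hamilton cycle. Up to terms that tend to zero, the vertex $z$ has relative degree $\beta$.
Since $B$ is triangle-free, every other vertex has relative degree
\[
 (1-\beta)^2-(\beta-2\beta^2)=1-3\beta+3\beta^2>5/9 .
\]
This completes the proof of Theorem~\ref{thm:few}.

\section{Conclusion}\label{sec:conclusion}

We have shown that the vertex degree threshold for tight Hamilton cycles needs to be met by
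only two thirds of the vertices, and we have determined to second order how quickly the
remaining degrees may decay. We finish with two questions that our results leave open.

Theorems~\ref{thm:posa} and~\ref{thm:few} describe the two ends of a trade-off between the
number of deficient vertices and their degrees. The examples at these ends are rather
different, and it would be interesting to know what happens in between.

\begin{problem}
For $0<y<1/3$, suppose that all but $yn$ vertices of a large $3$-graph have relative degree
at least $5/9+\mu$. Which minimum degree forces a tight Hamilton cycle for every $\mu>0$?
\end{problem}

A more ambitious goal is an asymptotic analogue of Chv\'atal's theorem. The proof of
Proposition~\ref{prop:blue} bounds the blue degree of a vertex in terms of all larger
degrees, and Construction~\ref{con:sharp} shows that this dependence is genuine. We would
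therefore expect an answer to involve the degree sequence as a whole, rather than pairs of
its entries.

\begin{problem}
Characterise the non-decreasing functions $g$ such that, for every $\mu>0$, every
sufficiently large $3$-graph that dominates $g+\mu$ has a tight Hamilton cycle.
\end{problem}

\end{document}
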